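\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\oF}{\overline{F}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\varepsilon}

\title{\textsc{Flexible Demand Manipulation:\\ A Short Proof and a Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai and Koh characterize the optimal ways to raise consumers' valuations before a monopolist sets its price. I derive the existence and the form of optimal plans from a single inequality, proved by writing down an explicit shadow price. No transport theorem or compactness of measures is needed. The \emph{ex-ante} theorem is obtained as stated. The \emph{ex-post} theorem is false as printed, already in its authors' leading example. It becomes true when one indicator is deleted from a definition, and I prove it in that form under the original assumptions.
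\end{abstract}

\section{Introduction}

Targeted advertising can raise different consumers' willingness to pay by different amounts, and so can change the shape of a demand curve. \citet{DK} study a designer who pays $c(x,y)$ to move a valuation from $x$ to $y$, knowing that a monopolist will price against the result. Their two main theorems assert that optimal plans exist and describe all of them. The first measures consumer surplus with initial valuations (\emph{ex-ante}), and the second with final valuations (\emph{ex-post}).

This paper gives one elementary argument for both cases. The argument also shows that the ex-post description needs a repair, which can be seen in Dai and Koh's own example.

\begin{example}\label{eg}
Valuations are uniform on $[0,1]$, the cost is $c(x,y)=2(y-x)^2$, and the designer maximizes ex-post consumer surplus less cost.

\textbf{The printed plan.} Dai and Koh's solution (their Example 2) serves everyone at the price $1/4$. Types below $1/8$ are pooled at that price, and each higher type is moved to
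\[
T^*(x)=\min\Big\{x+\frac14,\ \frac{1}{4(1-x)}\Big\}.
\]
The first term equates the marginal cost of advertising with its marginal benefit. The second is the unit-elastic curve that keeps the monopolist from raising its price.

\textbf{A better plan.} Apply $T^*$ to the types below $1/8$ as well. Demand at any price $t$ is still at most $1/(4t)$, so the price remains $1/4$. Type $x\in(0,1/8)$ rises by a further $\delta=x/(4(1-x))$, which adds $2\delta(2x-\delta)>0$ to her surplus net of cost. Appendix~\ref{app:B} shows that this plan is the unique optimum. It does not have the form asserted by the printed theorem. \hfill$\diamondsuit$
\end{example}

\paragraph{Outline of contribution.}
Theorem~\ref{thm:A} is Dai and Koh's ex-ante theorem, unchanged. Theorem~\ref{thm:P} is their ex-post theorem with the purchase indicator deleted from the definition of the greedy map. Both give existence and describe every solution, with no added assumption on valuations, costs or the objective. Proposition~\ref{prop} determines exactly when the printed ex-post formula is also valid.

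\paragraph{One inequality.}
Fix a price $p$, a quantity $q$, and a rate $s\ge0$ at which consumer surplus is traded against cost. Among all plans under which it is optimal to sell $q$ at $p$, an explicit plan $\pi_{p,q,s}$ is the \emph{unique} maximizer of
\[
s\times(\text{ex-post consumer surplus})-(\text{advertising cost}).
\]
The proof writes the shortfall of any rival plan, randomized or not, as a sum of two integrals with nonnegative integrands (Lemma~\ref{lem:key}). Everything else is a choice of $s$. Taking $s=0$ gives the ex-ante characterization, and taking the designer's marginal rate of substitution gives the ex-post one. Taking $s$ to match a rival plan's consumer surplus reduces existence to maximizing a continuous function of three real numbers.

\paragraph{Related literature.}
The only earlier argument I know of is that of \citet{DK}, which uses nine lemmas across their Appendix A and Online Appendix I. Table~\ref{tab} shows what replaces its main ingredients.\footnote{The compactness asserted in their Lemma 4 does not hold, so existence needs a different argument in any case. In Example~\ref{eg}, the price $1/4$ is optimal under each of the maps $x\mapsto\min\{n,1/(4(1-x))\}$, $n\ge1$, but their limit has infinite mean and is infeasible.} I take from them the model, the idea of capping a greedy map by a unit-elastic curve, the linearization of the objective at an optimum, and the idea behind the estimate that rules out high prices.

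\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.22\textwidth}|p{0.37\textwidth}|p{0.29\textwidth}|}
\hline
Step & \citet{DK} & This paper\\ \hline
Monotonicity and shape of plans & Optimality and uniqueness of comonotone transport, then three comparison lemmas & One identity (Lemma~\ref{lem:key})\\ \hline
Existence & Prokhorov's theorem, hemicontinuity, a maximum theorem & A continuous function on a compact subset of $\R^3$\\ \hline
Nonlinear objective & Fr\'echet derivatives on a space of signed measures & A derivative in one variable\\ \hline
\end{tabular}
\caption{The two arguments}\label{tab}
\end{table}

Unit-elastic demand is familiar from \citet{BBM} and \citet{RS}, and from \citet{CS}, whose buyer chooses her own value distribution. Supporting an assortative assignment by integrating marginal cost along it is the classical construction of a Kantorovich potential; see \citet[Chapter 4]{Gal} and \citet{CMP}. The step added here is to choose one such function that certifies both the assignment and the demand curve. Tuning a multiplier to match a rival's constraint value goes back to \citet{Ev}, and first-order conditions over distributions are used by \citet{GRS}. No result from any of these works is invoked in the proofs.

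\paragraph{Organization.}
Section~\ref{sec:model} recalls the model. Sections~\ref{sec:A} and~\ref{sec:P} state the ex-ante and ex-post results, and Section~\ref{sec:disc} comments on the method. Appendix~\ref{app:A} contains the whole proof of both theorems. Appendix~\ref{app:B} concerns only the comparison with the printed statement.

\section{Model}\label{sec:model}

\paragraph{Valuations.}
Initial valuations have a distribution $\mu$ with finite mean, supported on a closed interval $X\subseteq\R_+$, with a density that is positive in the interior of $X$. A \emph{type} is an interior point of $X$. Write $\oF(x)=\mu([x,\infty))$, and let $\oF^{-1}:(0,1]\to X$ invert $\oF$ on $X$. Profit without advertising is $r^M=\max_t t\oF(t)>0$.\footnote{Dai and Koh also assume that the monopoly price exceeds $\min X$. This is not needed here.} The symbols $\vee$ and $\wedge$ denote maximum and minimum.

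\paragraph{Plans and costs.}
A \emph{plan} is a distribution $\pi$ of pairs $(x,y)\in\R_+^2$ under which $x\sim\mu$, $y\ge x$ almost surely, and $y$ has finite mean. It is \emph{induced by} $T$ if $y=T(x)$ almost surely. Its demand curve is $D_\pi(t)=\pi(y\ge t)$, and its cost is $C(\pi)=\int c\de\pi$.

\begin{assumption}\label{ass}
The function $c:\R_+^2\to\R_+$ satisfies the following.
\begin{itemize}
\item[(i)] It is twice continuously differentiable, and $c(x,x)=0$.
\item[(ii)] $c_y(x,x)=0$, $c_{yy}>0$, and $m(d):=\inf_x c_y(x,x+d)\to\infty$ as $d\to\infty$.
\item[(iii)] It is strictly submodular: $\int_y^{y'}[c_y(x,t)-c_y(x',t)]\de t>0$ if $x<x'$ and $y<y'$.
\end{itemize}
\end{assumption}

Hence $c_y(x,t)$ is nonincreasing in $x$, and $c(x,y)=\int_x^y c_y(x,t)\de t$ is strictly decreasing in $x$ on $[0,y]$.

\paragraph{Prices and welfare.}
The monopolist charges the lowest maximizer $p_\pi$ of $tD_\pi(t)$.\footnote{It exists because $tD_\pi(t)$ is upper semicontinuous and is at most $\int_{y\ge t}y\de\pi$, which tends to zero. For the same reason, $t\oF(t)\to0$.} I call $p_\pi$ and $D_\pi(p_\pi)$ the \emph{price and quantity of $\pi$}. At any price $p$, ex-ante and ex-post consumer surplus are
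\[
CS^A(p,\pi)=\int\I[y\ge p](x-p)\de\pi,\qquad
CS^P(p,\pi)=\int(y-p)^+\de\pi=\int_p^\infty D_\pi(t)\de t.
\]

\paragraph{Designer's problem.}
The objective $\phi:\R^3\to\R$ is differentiable, with $0\le\phi_1,\phi_2\le L$ and $\phi_3\le-\kappa$ for constants $L,\kappa>0$. Put
\[
W(p,\pi)=\phi\big(pD_\pi(p),\,CS(p,\pi),\,C(\pi)\big),\qquad U(\pi)=W(p_\pi,\pi).
\]
The \emph{ex-ante problem} is to maximize $U$ with $CS=CS^A$, and the \emph{ex-post problem} is to maximize it with $CS=CS^P$. Infinite cost gives the payoff $-\infty$, so from now on plans have finite cost.

\section{Advertising as manipulation}\label{sec:A}

When surplus is measured with initial valuations, advertising matters only through the price and the set of buyers.

\begin{theorem}[Dai and Koh's Theorem 1]\label{thm:A}
The ex-ante problem has a solution. Every solution is induced, for some $a\le p$, by the intermediate interval map
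\[
T(x)=\begin{cases}p&\text{if }x\in[a,p),\\ x&\text{otherwise.}\end{cases}
\]
\end{theorem}

The cheapest way to sell a given quantity at $p$ is to serve the highest types and move each no further than necessary. The same choice of buyers maximizes ex-ante surplus.

\section{Advertising as a complement}\label{sec:P}

When surplus is measured with final valuations, it can pay to move a buyer beyond the price. Two maps measure how far.

\begin{definition}[Greedy maps]\label{def:greedy}
Given a plan $\pi$, let $p=p_\pi$ and evaluate the derivatives $\phi_i$ at $(pD_\pi(p),CS^P(p,\pi),C(\pi))$. Define
\begin{align*}
\Lambda_\pi(x)&=\arg\max_{y\ge x}\ \I[y\ge p]\big(\phi_1p+\phi_2(y-p)\big)+\phi_3c(x,y),\\
\Gamma_\pi(x)&=\arg\max_{y\ge x}\ \big(\phi_1p+\phi_2(y-p)\big)+\phi_3c(x,y),
\end{align*}
taking the largest maximizer in case of a tie.
\end{definition}

The first is Dai and Koh's locally-greedy map. The second, which appears in their appendix as an auxiliary object, omits the indicator.

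\begin{definition}[Constrained-greedy plans]\label{def:cg}
Let $H$ stand for $\Lambda$ or $\Gamma$. A plan $\pi$ is \emph{$H$-constrained-greedy} if, for $p=p_\pi$ and some $q\in(0,1]$ with $pq\ge r^M$, it is induced by
\[
T(x)=\begin{cases}
x&\text{if }x<\oF^{-1}(q),\\
p&\text{if }\oF^{-1}(q)\le x<H_\pi^{-1}(p),\\
H_\pi(x)\wedge\dfrac{pq}{\oF(x)}&\text{if }x\ge\oF^{-1}(q)\vee H_\pi^{-1}(p),
\end{cases}
\]
where $H_\pi^{-1}(p)=\inf\{x\ge0:H_\pi(x)\ge p\}$.
\end{definition}

\begin{theorem}[Dai and Koh's Theorem 2, corrected]\label{thm:P}
The ex-post problem has a solution, and every solution is $\Gamma$-constrained-greedy.
\end{theorem}

The printed theorem has $\Lambda$ in place of $\Gamma$. The difference arises for a consumer who is not worth serving for her own sake, so that $\Lambda_\pi(x)=x<p$, but who is served in order to hold the price down. The proof of Dai and Koh's Lemma 7 takes her best destination to be $p$. But once she has been carried to $p$, it pays to carry her further whenever $\Gamma_\pi(x)>p$. This is the only discrepancy.

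\begin{proposition}[When the printed form holds]\label{prop}
Let $\pi$ solve the ex-post problem, with price $p$ and quantity $q$. Then $\pi$ is $\Lambda$-constrained-greedy if and only if the set of types
\[
E=\big\{x>\oF^{-1}(q):\ \Lambda_\pi(x)<p<\Gamma_\pi(x)\big\}
\]
is $\mu$-null. The set $E$ is empty if $\phi_1\ge\phi_2$ at $\pi$.
\end{proposition}

Thus the printed theorem holds verbatim for a designer who weights profit at least as heavily as consumer surplus. In Example~\ref{eg}, by contrast, $E=(0,1/8)$.

\section{Discussion}\label{sec:disc}

The proof is short because it never has to show that an unknown optimizer is deterministic or monotone. It starts from an explicit candidate and compares it with all plans at once. The monopolist's constraint is used price by price, in the form in which it is given. Existence is then a by-product, since every plan is weakly dominated by a member of a three-parameter family.

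The correction leaves Dai and Koh's economic message in place: valuations rise until either marginal cost or the threat of a higher price stops them. What changes is who is pooled at the price. A buyer is pooled when the marginal cost of moving her past $p$ is at least the marginal benefit, whether or not she was worth serving in isolation.

\appendix

\section{Proofs of Theorems \ref{thm:A} \& \ref{thm:P}}\label{app:A}

\subsection{Outline and preliminaries}

Lemma~\ref{lem:feas} checks that the candidate plans are feasible, Lemma~\ref{lem:key} is the main inequality, and Lemma~\ref{lem:max} finds a best candidate. Both theorems then follow by choosing $s$.

\paragraph{Definitions.}
A pair $(p,q)$ is \emph{admissible} if $0<q\le1$ and $pq\ge r^M$. A plan $\pi$ \emph{implements} $(p,q)$ if $D_\pi(p)=q$ and $tD_\pi(t)\le pq$ for all $t$. Such a pair is admissible, because $D_\pi\ge\oF$. Here $p$ need not be the lowest optimal price, but under either welfare measure
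\begin{equation}\label{eq:tie}
W(p,\pi)\le U(\pi)\qquad\text{if $\pi$ implements $(p,q)$.}
\end{equation}
Indeed, consumer surplus is the buyers' total valuation less revenue, and lowering the price from $p$ to $p_\pi$ enlarges the set of buyers without changing revenue.

For $s\ge0$, let $G_s(x)\ge x$ be the unique solution $y$ of $c_y(x,y)=s$. By Assumption~\ref{ass}, it exists, is continuous in $(s,x)$, and is nondecreasing in $x$. For admissible $(p,q)$, put $a=\oF^{-1}(q)$ and let the \emph{candidate} $\pi_{p,q,s}$ be induced by
\begin{equation}\label{eq:T}
T(x)=\begin{cases}
x&\text{if }x<a,\\
p\vee\Big(G_s(x)\wedge\dfrac{pq}{\oF(x)}\Big)&\text{if }x\ge a.
\end{cases}
\end{equation}
Define a cutoff for each valuation level $t\ge0$ by
\[
b(t)=\begin{cases}t\wedge a&\text{if }t\le p,\\ \oF^{-1}(pq/t)&\text{if }t>p.\end{cases}
\]
Since $x\oF(x)\le r^M\le pq$ for all $x$, we have $a\le p$, $b(t)\le t$ and $T(x)\ge x$. The map $T$ is nondecreasing, and continuous at every type other than $a$. Directly from \eqref{eq:T},
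\begin{equation}\label{eq:level}
T(x)\ge t\iff
\begin{cases}
x\ge b(t)&\text{if }t\le p,\\
x\ge b(t)\ \text{ and }\ c_y(x,t)\le s&\text{if }t>p.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:feas}
The candidate $\pi_{p,q,s}$ is a plan and implements $(p,q)$. Its cost, and both of its consumer surpluses at $p$, are continuous in $(p,q,s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:level}, demand is $\oF(t)\vee q$ for $t\le p$ and at most $pq/t$ for $t>p$. So demand at $p$ is $q$, and no price earns more than $pq$.

Let $s\le K$, and choose $M\ge0$ with $m(M)\ge K$, so that $G_s(x)\le x+M$. Each type has either $x\le T(x)\le G_s(x)$ or $x\le T(x)=p$. Hence
\begin{equation}\label{eq:bound}
T(x)\le p\vee(x+M),\qquad c(x,T(x))\le c(0,p)+KM,
\end{equation}
and the mean and cost are finite. The three integrands $c(x,T(x))$, $\I[\oF(x)\le q](x-p)$ and $(T(x)-p)^+$ are continuous at $(p,q,s)$ for every type $x\ne a$. Dominated convergence, with the bounds \eqref{eq:bound}, gives continuity.
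\end{proof}

\begin{lemma}\label{lem:key}
Let $\pi$ implement $(p,q)$, let $s\ge0$, and put $\pi'=\pi_{p,q,s}$. Then
\[
C(\pi)-C(\pi')\ \ge\ s\big[CS^P(p,\pi)-CS^P(p,\pi')\big],
\]
with equality only if $\pi=\pi'$.
\end{lemma}

\begin{proof}
Define the shadow price of carrying a consumer across the level $t$ by
\[
w(t)=\begin{cases}c_y(b(t),t)&\text{if }t\le p,\\ c_y(b(t),t)\wedge s&\text{if }t>p.\end{cases}
\]
It is bounded, and it is nonnegative because $b(t)\le t$. With $T$ as in \eqref{eq:T}, put
\[
R(x,y)=\int_{T(x)}^y\big[c_y(x,t)-w(t)\big]\de t.
\]
Both plans have finite mean and cost, so Fubini's theorem gives
$\int R\de\pi=C(\pi)-C(\pi')-\int_0^\infty w\,(D_\pi-D_{\pi'})\de t$.
The left side of the claimed inequality minus its right side therefore equals
\begin{equation}\label{eq:gap}
\int R\de\pi\ +\ \int_0^\infty\big(w(t)-s\,\I[t>p]\big)\big(D_\pi(t)-D_{\pi'}(t)\big)\de t.
\end{equation}

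\underline{The second integrand is nonnegative.}
For $t\le p$, we have $w(t)\ge0$ and $D_\pi(t)\ge\oF(t)\vee q=D_{\pi'}(t)$. For $t>p$, the integrand vanishes unless $w(t)=c_y(b(t),t)<s$. In that case every type $x\ge b(t)$ has $c_y(x,t)<s$, so \eqref{eq:level} gives $D_{\pi'}(t)=pq/t\ge D_\pi(t)$, and both factors are nonpositive.

\underline{The first integrand is positive off the graph of $T$.}
Since $c_y$ is nonincreasing in $x$, \eqref{eq:level} shows that every type satisfies
\begin{equation}\label{eq:sign}
c_y(x,t)\le w(t)\ \text{ for }t\le T(x),\qquad c_y(x,t)\ge w(t)\ \text{ for }t>T(x).
\end{equation}
Take a type $x\ne a$, so that $T$ is continuous at $x$. If $y>T(x)$, choose a type $x'>x$ with $T(x)\le T(x')<y$. If $y<T(x)$, choose a type $x'<x$ with $y<T(x')\le T(x)$. In either case, applying \eqref{eq:sign} first to $x$ and then to $x'$ gives
\[
R(x,y)\ \ge\ \int_{T(x')}^y\big[c_y(x,t)-w(t)\big]\de t\ \ge\ \int_{T(x')}^y\big[c_y(x,t)-c_y(x',t)\big]\de t\ >\ 0.
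\]
The integrals are oriented, and the last inequality is strict submodularity.

Since $R(x,T(x))=0$, the sum \eqref{eq:gap} is nonnegative, and it vanishes only if $y=T(x)$ holds $\pi$-almost surely.
\end{proof}

\begin{lemma}\label{lem:max}
Fix $K\ge0$ and either welfare measure. Then $W(p,\pi_{p,q,s})$ attains a maximum over admissible $(p,q)$ and $s\in[0,K]$.
\end{lemma}

\begin{proof}
The function is continuous by Lemma~\ref{lem:feas}, and its domain becomes compact once $p$ is bounded above. It suffices to show that it tends to $-\infty$ as $p\to\infty$, uniformly in $(q,s)$.

For large $p$ we have $\oF(p/2)\le r^M/(2p)\le q/2$. Thus buyers of mass at least $q/2$ start below $p/2$. Each of them costs at least $\int_{x+p/4}^{x+p/2}c_y(x,t)\de t\ge\frac p4\,m(p/4)$. Also $CS^A\le CS^P\le B:=\int(x+M)\de\mu$ by \eqref{eq:bound}. Hence
\[
W(p,\pi_{p,q,s})\le\phi(0,B,0)+pq\Big(L-\frac\kappa8\,m(p/4)\Big),
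\]
which tends to $-\infty$ uniformly because $pq\ge r^M>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $\pi$ be any plan, with price $p$ and quantity $q$, and put $\pi'=\pi_{p,q,0}$. Since $G_0(x)=x$, the plan $\pi'$ moves $[a,p)$ to $p$ and leaves all other types alone. The events $\{x\ge a\}$ and $\{y\ge p\}$ both have probability $q$ under $\pi$, so
\[
CS^A(p,\pi')-CS^A(p,\pi)=\int(x-a)\big(\I[x\ge a]-\I[y\ge p]\big)\de\pi\ge0.
\]
By Lemma~\ref{lem:key} with $s=0$, we have $C(\pi')<C(\pi)$ unless $\pi=\pi'$. With \eqref{eq:tie}, this gives
\[
U(\pi)\le W(p,\pi')\le U(\pi'),
\]
and the first inequality is strict unless $\pi=\pi'$. So every solution has the stated form. The same two inequalities show that the maximizer in Lemma~\ref{lem:max}, with $K=0$, gives a solution. \qed

\subsection{Proof of Theorem \ref{thm:P}}

\paragraph{Existence.}
Put $K=L/\kappa$. Let $\pi$ be any plan, with price $p$ and quantity $q$, and set
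\[
\Delta(s)=CS^P(p,\pi)-CS^P(p,\pi_{p,q,s}).
\]
This function is continuous, and $\Delta(0)=\int[(y-p)^+-(x-p)^+]\de\pi\ge0$. Let $s$ be a zero of $\Delta$ in $[0,K]$ if there is one, and let $s=K$ otherwise. In both cases $\Delta(s)\ge0$ and $s\Delta(s)=K\Delta(s)$. By Lemma~\ref{lem:key}, replacing $\pi$ with $\pi_{p,q,s}$ gives up $\Delta(s)$ of consumer surplus and saves at least $K\Delta(s)$ of cost, at the same revenue. Hence
\[
W(p,\pi_{p,q,s})-U(\pi)\ge(\kappa K-L)\Delta(s)=0.
\]
So no plan's payoff exceeds the maximum in Lemma~\ref{lem:max}. By \eqref{eq:tie}, a candidate attaining that maximum is a solution.

\paragraph{Form of solutions.}
Let $\pi$ be a solution, with price $p$ and quantity $q$. Put $s=\phi_2/|\phi_3|$, evaluated at $\pi$, so that $\Gamma_\pi=G_s$. Let $\pi'=\pi_{p,q,s}$. For $\e\in[0,1]$, the mixture $\pi^\e=(1-\e)\pi+\e\pi'$ implements $(p,q)$. By \eqref{eq:tie},
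\[
W(p,\pi^\e)\le U(\pi^\e)\le U(\pi)=W(p,\pi).
\]
Along this segment revenue at $p$ is constant, while surplus and cost are affine in $\e$. Differentiating at $\e=0$ and dividing by $|\phi_3|$ gives
\[
C(\pi)-C(\pi')-s\big[CS^P(p,\pi)-CS^P(p,\pi')\big]\le0.
\]
Lemma~\ref{lem:key} now forces $\pi=\pi'$. Finally, $G_s$ is continuous and nondecreasing, and $pq/\oF(x)\ge p$ for $x\ge a$. So \eqref{eq:T} is the map of Definition~\ref{def:cg} with $H=\Gamma$. \qed

\section{Proofs for Proposition \ref{prop} \& Example \ref{eg}}\label{app:B}

\begin{proof}[Proof of Proposition~\ref{prop}]
Consider the objective that defines $\Lambda_\pi(x)$. On $y\ge p\vee x$ it is strictly concave, with maximizer $p\vee\Gamma_\pi(x)$. On $x\le y<p$ its maximizer is $x$, with value zero. So either $\Lambda_\pi(x)=p\vee\Gamma_\pi(x)$ or $\Lambda_\pi(x)=x<p$. Because $c(x,y)$ is strictly decreasing in $x\le y$, the second case occurs on an initial interval, and at most one type has a tie.

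Thus for either choice of $H$, the map in Definition~\ref{def:cg} is the identity below $a=\oF^{-1}(q)$ and equals $p\vee(H_\pi(x)\wedge pq/\oF(x))$ almost everywhere above $a$. It sells $q$ at $p$, so the $q$ in that definition must be the quantity of $\pi$. For $x>a$ we have $pq/\oF(x)>p$, so the two expressions differ exactly when $\Lambda_\pi(x)<p<\Gamma_\pi(x)$. The equivalence now follows from Theorem~\ref{thm:P}.

Suppose that $\phi_1\ge\phi_2$ and $\Gamma_\pi(x)>p$. By the definition of $\Gamma_\pi$, the objective at $y=\Gamma_\pi(x)$ is
\[
(\phi_1-\phi_2)p+\phi_2\Gamma_\pi(x)+\phi_3c(x,\Gamma_\pi(x))\ge\phi_2x\ge0.
\]
Hence $\Lambda_\pi(x)\ge p$, and $E$ is empty.
\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{eg}]
The example satisfies all of Dai and Koh's assumptions, with $r^M=1/4$ and $G_1(x)=x+1/4$. The map $T^*$ induces $\pi^*=\pi_{1/4,1,1}$. Its price is $1/4$, since lower prices earn less than $1/4$.

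By Theorem~\ref{thm:P}, a solution $\pi$ exists, and every solution is induced by a map $T$ of the form \eqref{eq:T}. Its revenue $r=pq$ satisfies $r\ge1/4$ and $T(x)\le r/(1-x)$. Counting the valuations of non-buyers can only add surplus, so
\[
U(\pi)\le\int_0^1\big[T(x)-2(T(x)-x)^2\big]\de x-r,
\]
and the corresponding relation for $\pi^*$ is an equality. Let $k(x)=1-4(T^*(x)-x)$. This equals $x(3-4x)/(1-x)\ge0$ on $(0,3/4)$, where $T^*(x)=1/(4(1-x))$, and it vanishes on $[3/4,1)$. Expanding the quadratic around $T^*$ gives
\begin{align*}
0\le U(\pi)-U(\pi^*)
&\le\int_0^1k\,(T-T^*)\de x-2\int_0^1(T-T^*)^2\de x-\Big(r-\frac14\Big)\\
&\le\Big(r-\frac14\Big)\Big(\int_0^{3/4}\frac{x(3-4x)}{(1-x)^2}\de x-1\Big)-2\int_0^1(T-T^*)^2\de x.
\end{align*}
The integral in parentheses equals $10\ln2-6<1$. Hence $T=T^*$ almost everywhere, and $\pi^*$ is the unique solution.

At the price $1/4$, the best surplus net of cost from serving type $x$ is $x-1/8$. For $0<x<1/8$ it follows that $\Lambda_{\pi^*}(x)=x<1/4<\Gamma_{\pi^*}(x)$, and so $E=(0,1/8)$. By Proposition~\ref{prop}, this problem has no $\Lambda$-constrained-greedy solution.
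\end{proof}

\end{document}
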